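\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rect}{rect}
\newcommand{\Dbip}[2]{D^{\mathrm{bip}}_{#1,#2}}
\newcommand{\Dnon}[1]{D^{\mathrm{nonbip}}_{#1}}
\newcommand{\Gbip}[2]{G^{\mathrm{bip}}_{#1,#2}}
\newcommand{\Gnon}[1]{G^{\mathrm{nonbip}}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Shifted skew shapes and unions of two cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nagel and Reiner that reads the homotopy type of the independence complex of a graph attached to a shifted skew shape, and hence the multigraded Betti numbers of its edge ideal, from the rectangular decomposition. The proof rests on one observation: when the neighborhoods of two vertices are completely joined, the complex is a union of two cones.

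The same observation yields their specialization theorem. We also verify their complex-of-boxes resolutions by a single contraction that works for all five families of ideals.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}

A shifted skew diagram gives rise to two families of graphs, one bipartite and one not, which contain the Ferrers graphs and the threshold graphs respectively. Nagel and Reiner \cite[\S\S 2.4--2.5]{NR} cut each diagram into full rectangles, empty rectangles and at most one pedestal. They proved that these pieces determine the homotopy type of the independence complex, which is always contractible or a wedge of spheres of one dimension. A combinatorial rule for all multigraded Betti numbers of the edge ideal, valid over every field, follows. These results are Theorem~2.14 and Corollary~2.15 in the journal version of \cite{NR}. They are restated and proved in full as Theorem~\ref{main} and Corollary~\ref{betti} below.

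The original proof first deletes the cells outside the pieces, one at a time, by collapses in the Alexander dual. It then writes the resulting complex as a join and analyzes each factor, a bipartite pedestal being reflected and decomposed a second time. Our proof deletes no cells, and needs neither duality nor collapses nor the join decomposition. It uses only this:
\begin{quote}
If every neighbor of $p$ is adjacent to every neighbor of $q$, then an independent set misses one of the two neighborhoods. So the independence complex is the union of a cone with apex $p$ and a cone with apex $q$.
\end{quote}
A full rectangle supplies such a pair with $p,q$ adjacent, and contributes a suspension. A bipartite pedestal supplies such a pair with $p,q$ nonadjacent, and forces contractibility. A nonbipartite pedestal behaves like a full rectangle with some isolated points added to the complex.

Covering an independence complex by cones is a known technique, and we claim no novelty for the displayed observation. The closest source is Barmak \cite[\S 4]{Barmak}, who uses it for a leaf and its neighbor in a forest, and who states a contractibility criterion that includes the nonadjacent case. Our contribution is to show that it accounts for the whole theorem, pedestals included.

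Parts of the theorem can be reached in other ways. Dochtermann and Engstr\"om \cite{DE1} treat Ferrers graphs with Engstr\"om's fold lemma \cite{Engstrom}, which removes one vertex at a time. Yetim \cite{Yetim} shows that the independence complex of a chordal bipartite graph is contractible or a sphere up to homotopy. In the language of that subject (see \cite{CDDY}), the top cell of a full rectangle in a bipartite diagram is a bisimplicial edge. Hoang and Vu \cite{HV} compute the $\Z$-graded Betti numbers of ordinary skew Ferrers ideals by Betti splittings, and completely joined neighborhoods appear in their proof too. The last three papers do not state the rule in terms of the rectangular decomposition for shifted shapes.

Part I proves the main theorem. It then derives the specialization theorem of \cite[\S 2.7]{NR} from the same observation, with no need to compare decompositions.

Part II is independent of Part I. It gives a short proof of the other principal result of \cite{NR}, the complex-of-boxes resolution.

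The Epilogue marks a limit on extensions to hypergraphs. The Appendix proves the one topological fact on which Part I depends.

\tableofcontents

\section{PART I. Graphs from shifted skew diagrams}

\subsection{Diagrams and their graphs}

Let $\PP=\{1,2,\ldots\}$. Order the \emph{shifted plane} $\{(i,j)\in\PP^2: i<j\}$ componentwise, and call $i$ the row and $j$ the column of $(i,j)$.

\begin{definition}
The diagram of a partition $\lambda_1>\cdots>\lambda_\ell>0$ consists of the cells $(i,j)$ with $i\le\ell$ and $i<j\le i+\lambda_i$. A \emph{shifted skew diagram} $D=\lambda/\mu$ is the difference of two nested diagrams of this kind.
\end{definition}

Since $i+\lambda_i$ weakly decreases with $i$, the diagram of $\lambda$ is an order ideal in the shifted plane. Thus $D$ is a difference of order ideals, and so it is convex:
\begin{equation}\label{convex}
\text{if } c\le (i,j)\le c' \text{ with } c,c'\in D \text{ and } i<j, \text{ then } (i,j)\in D.
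\end{equation}
We fix $D$ for the rest of Part I. Nothing about it beyond \eqref{convex} will be used.

\begin{definition}
For finite $X,Y\subset\PP$, let $\Dbip XY=D\cap(X\times Y)$, with row set $X$ and column set $Y$. The graph $\Gbip XY$ has distinct vertices $x_i$ $(i\in X)$ and $y_j$ $(j\in Y)$, and an edge $x_iy_j$ for each cell $(i,j)$ of $\Dbip XY$.

The diagram $\Dnon X$ and the graph $\Gnon X$ are obtained by taking $Y=X$ and setting $y_j=x_j$. A cell $(i,j)$ of $\Dnon X$ is a \emph{staircase cell} if $i$ and $j$ are consecutive elements of $X$.
\end{definition}

The convention $Y=X$, $y_j=x_j$ lets us handle both kinds of graph together.

\subsection{Independence complexes and two cones}

For a finite simple graph $G$, let $\Delta(G)$ be the simplicial complex of its independent sets. Write $N(p)$ for the set of neighbors of a vertex $p$, and $G\setminus W$ for the graph obtained by deleting the vertices in $W$. If $p$ is isolated in $G$, then $\Delta(G)$ is a cone with apex $p$. The graph with no vertices has $\Delta(G)=\{\varnothing\}=\sphere^{-1}$, whose suspension $\Sigma\sphere^{-1}$ is $\sphere^0$.

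Call two distinct vertices $p,q$ \emph{linked} if every vertex of $N(p)$ is adjacent to every vertex of $N(q)$.

\begin{lemma}\label{cones}
If $p,q$ are linked, then
$$
\Delta(G)\simeq\Sigma\,\Delta\big(G\setminus(N(p)\cup N(q))\big).
$$
If in addition $p,q$ are not adjacent, then $\Delta(G)$ is contractible.
\end{lemma}

\begin{proof}
No independent set meets both $N(p)$ and $N(q)$, so
\begin{equation}\label{cover}
\Delta(G)=\Delta(G\setminus N(p))\ \cup\ \Delta(G\setminus N(q)).
\end{equation}
These are cones with apices $p$ and $q$. Their union is therefore homotopy equivalent to the suspension of their intersection (Lemma~\ref{glue}), and the intersection is $\Delta(G\setminus(N(p)\cup N(q)))$. If $p,q$ are not adjacent, this intersection is itself a cone with apex $p$.
\end{proof}

\subsection{The rectangular decomposition}

For nonempty $X,Y$ put
$$
u=\min X,\quad v=\max Y,\quad A=\{i\in X:(i,v)\in D\},\quad B=\{j\in Y:(u,j)\in D\}.
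$$
In both kinds of graph, $N(y_v)=\{x_i:i\in A\}$ and $N(x_u)=\{y_j:j\in B\}$. If $(u,v)\in D$, it is called the \emph{top cell}.

\begin{lemma}\label{corner}
Suppose that $A$ and $B$ are nonempty. Then $(u,v)\in D$, the set $A$ is an initial segment of $X$, and $B$ is a final segment of $Y$. A position $(i,j)\in A\times B$ is a cell of $D$ if and only if $i<j$.
\end{lemma}

\begin{proof}
For $i\in A$ and $j\in B$, both $(u,j)$ and $(i,v)$ lie in $D$. By \eqref{convex}, so does every $(i',j')$ with $u\le i'\le i$, $j\le j'\le v$ and $i'<j'$. All the assertions are instances of this.
\end{proof}

With this notation, the decomposition of \cite[\S 2.4]{NR} reads as follows.

\begin{definition}\label{decomp}
The \emph{rectangular decomposition} of $\Dbip XY$ repeats the following step as long as some row or column remains.
\begin{enumerate}
\item[$\bullet$] If there is no top cell, the maximal initial segment of empty rows and the maximal final segment of empty columns form an \emph{empty rectangle}. (By Lemma~\ref{corner}, at least one of the segments is nonempty.) Delete them.
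\item[$\bullet$] If there is a top cell and $\max A<\min B$, then $A\times B$ is a \emph{full rectangle}. Delete the rows $A$ and the columns $B$.
\item[$\bullet$] If there is a top cell and $\max A\ge\min B$, then $D\cap(A\times B)$ is the \emph{pedestal}. Stop.
\end{enumerate}
In the last two cases, the cells outside $A\times B$ that lie in a row of $A$ or a column of $B$ are declared \emph{excess}. The \emph{rectangularity} $\rect$ is the total number of full rectangles and pedestals. The diagram is \emph{spherical} if it has no empty rectangle and no pedestal.

The decomposition of $\Dnon X$ is the same, with $Y=X$ throughout: deleting an index deletes both its row and its column.
\end{definition}

\begin{remark}
In \cite{NR} a full rectangle is told apart from a pedestal by the presence of the \emph{neck} cell $(\max A,\min B)$. By Lemma~\ref{corner}, this is the inequality used above.

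The last sentence of Definition~\ref{decomp} makes explicit a convention that the nonbipartite theorem requires. Once the rows $A$ and columns $B$ are gone, the rows $B$ and columns $A$ contain no positions of the shifted plane, and they are not to be counted as an empty rectangle. Otherwise a single edge, whose complex is $\sphere^0$, would have one.
\end{remark}

\begin{example}\label{example}
Let $D=(6,5,3,1)/(4,2)$ and $X=\{1,\ldots,7\}$. The diagram $\Dnon X$ is
$$
\begin{array}{c|ccccccc}
 &1&2&3&4&5&6&7\\ \hline
1&\cdot& & & & &r&r\\
2&\cdot&\cdot& & &e&r&r\\
3&\cdot&\cdot&\cdot&p&p&e& \\
4&\cdot&\cdot&\cdot&\cdot&p& &
\end{array}
$$
with rows $5,6,7$ empty. The first step finds the full rectangle $\{1,2\}\times\{6,7\}$, marked $r$, and two excess cells, marked $e$. The second finds a pedestal on $\{3,4,5\}$, marked $p$, with two staircase cells. The theorem below gives $\Delta(\Gnon X)\simeq\sphere^1\vee\sphere^1$.
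\end{example}

\subsection{Homotopy types and Betti numbers}

\begin{theorem}[Nagel--Reiner]\label{main}
Let $D$ be a shifted skew diagram and let $X,Y\subset\PP$ be finite.
\begin{enumerate}
\item[(i)] If $\Dbip XY$ is spherical, then $\Delta(\Gbip XY)\simeq\sphere^{r-1}$, where $r=\rect(\Dbip XY)$. Otherwise $\Delta(\Gbip XY)$ is contractible.
\item[(ii)] Let $X\neq\varnothing$. If $\Dnon X$ has an empty rectangle, then $\Delta(\Gnon X)$ is contractible. Otherwise it is homotopy equivalent to a wedge of $s$ copies of $\sphere^{r-1}$, where $r=\rect(\Dnon X)$ and $s$ is the number of non-excess staircase cells.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be either graph, and use induction on its number of vertices. If it has none, we are in (i) with $r=0$ and $\Delta(G)=\sphere^{-1}$. Otherwise, look at the first piece of the decomposition.

\smallskip\noindent{\sf Case 1.} \emph{It is an empty rectangle.}
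Either one of $X,Y$ is empty or, by Lemma~\ref{corner}, one of $A,B$ is. So $G$ has an isolated vertex, and $\Delta(G)$ is a cone.

\smallskip\noindent{\sf Case 2.} \emph{It is a full rectangle, and in} (ii) \emph{also $A\cup B\neq X$.}
Every position of $A\times B$ is a cell, so $x_u$ and $y_v$ are linked. Lemma~\ref{cones} gives $\Delta(G)\simeq\Sigma\Delta(G')$, where $G'$ is the graph of the diagram left after this step. That diagram has the same pieces apart from $A\times B$, so its rectangularity is $r-1$. In (ii) it has the same $s$, because an element of $X$ separates $A$ from $B$, and so $A\times B$ has no staircase cell. Now apply the inductive hypothesis and suspend.

\smallskip\noindent{\sf Case 3.} \emph{We are in} (i), \emph{and it is a pedestal.}
Put $a=\max A$ and $b=\min B$. Since $a\ge b$, the vertices $x_a$ and $y_b$ are not adjacent. They are linked: if $(i,b)$ and $(a,j)$ are cells, then $i<b\le a<j$ and $(i,b)\le(i,j)\le(a,j)$, so $(i,j)\in D$ by \eqref{convex}. By Lemma~\ref{cones}, $\Delta(G)$ is contractible.

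\smallskip\noindent{\sf Case 4.} \emph{We are in} (ii), \emph{there is a top cell, and $A\cup B=X$.}
This covers a pedestal, as well as the full rectangle left out of Case 2. Here $r=1$. Let $C=A\cap B$. The staircase positions in $A\times B$ are the $|C|+1$ consecutive pairs running from $\max(X\setminus B)$ through $C$ to $\min(X\setminus A)$. All are cells by Lemma~\ref{corner}, so $s=|C|+1$.

By the same lemma, each $x_c$ with $c\in C$ is adjacent to every other vertex of $G$, and so is an isolated point of $\Delta(G)$. Once these vertices are deleted, $x_u$ and $x_v$ are linked and their neighborhoods cover what remains. By Lemma~\ref{cones}, the rest of $\Delta(G)$ is homotopy equivalent to $\sphere^0$. Altogether $\Delta(G)$ is homotopy equivalent to $|C|+2=s+1$ points, which is a wedge of $s$ copies of $\sphere^0$.
\end{proof}

Let $k$ be a field, and let $I(G)\subset k[V]$ be the edge ideal of a graph $G$ on the vertex set $V$. The multigraded Betti numbers of $I(G)$ vanish outside squarefree degrees. For $W\subseteq V$ and $i\ge0$, Hochster's formula \cite[Corollary 5.12]{MS} says that
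$$
\beta_{i,W}(I(G))=\dim_k\tilde H_{|W|-i-2}\big(\Delta(G[W]);k\big).
$$
The induced subgraphs $G[W]$ of our graphs come from subsets of $X$ and $Y$, so Theorem~\ref{main} applies to each of them.

\begin{corollary}[Nagel--Reiner]\label{betti}
Let $X'\subseteq X$, $Y'\subseteq Y$ and $i\ge0$. Over any field:
\begin{enumerate}
\item[(i)] $\beta_{i,X'\sqcup Y'}(I(\Gbip XY))$ is $1$ if $\Dbip{X'}{Y'}$ is spherical of rectangularity $|X'|+|Y'|-i-1$, and is $0$ otherwise.
\item[(ii)] $\beta_{i,X'}(I(\Gnon X))$ is the number of non-excess staircase cells of $\Dnon{X'}$ if that diagram has no empty rectangle and has rectangularity $|X'|-i-1$, and is $0$ otherwise.\qed
\end{enumerate}
\end{corollary}

\subsection{Specialization}

Linked vertices also explain why the bipartite ideal specializes to the nonbipartite one. The connection between completely joined neighborhoods and differences of variables is known from the theory of separations of edge ideals \cite[\S 3]{ABHL}.

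\begin{theorem}[Nagel--Reiner]\label{special}
Let $X\subset\PP$ be finite. Setting $y_j=x_j$ for all $j\in X$ turns a minimal free resolution of $I(\Gbip XX)$ into one of $I(\Gnon X)$. Consequently, for $Z\subseteq X$,
$$
\beta_{i,Z}(I(\Gnon X))=\sum_{X'\cup Y'=Z,\ X'\cap Y'=\varnothing}\beta_{i,X'\sqcup Y'}(I(\Gbip XX)),
$$
and $\beta_{i,X'\sqcup Y'}(I(\Gbip XX))=0$ whenever $X'$ and $Y'$ share an index.
\end{theorem}

\begin{proof}
Identify $y_j$ with $x_j$ one index at a time, and let $G$ be the graph just before the step $j$. The neighbors of $y_j$ come from the cells $(h,j)$, and those of $x_j$ from the cells $(j,l)$. For any two such cells $h<j<l$, so $(h,l)\in D$ by \eqref{convex}. Thus $x_j$ and $y_j$ are linked, and by \eqref{cover} every facet of $\Delta(G)$ contains one of them.

The associated primes of $I(G)$ are generated by the complements of the facets, so none contains $x_j-y_j$. Hence the forms $x_j-y_j$ are a regular sequence modulo $I(\Gbip XX)$. Reducing a free resolution by a sequence that is regular on both the ring and the module keeps it exact \cite[Proposition 1.1.5]{BH}. It stays minimal, because its matrix entries still have positive degree. Finally, the reduction respects the grading $\deg x_j=\deg y_j=e_j$, and the Betti numbers of $I(\Gnon X)$ lie in squarefree degrees. This gives both formulas.
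\end{proof}

\section{PART II. Hypergraph ideals}

\subsection{Boxes and their labels}

Let $E$ be a finite nonempty order ideal, for the componentwise order, in one of three posets: all of $\PP^d$, its weakly increasing tuples, or its strictly increasing tuples. In \cite{NR} these are, respectively, a Ferrers hypergraph $F$, a strongly stable collection $M$, and a squarefree strongly stable hypergraph $K$.

The \emph{polarized label} of $v\in E$ is $x^{(1)}_{v_1}\cdots x^{(d)}_{v_d}$. For $M$ and $K$ there is also the \emph{specialized label} $x_{v_1}\cdots x_{v_d}$. The polarized labels generate the ideals $I(F)$, $I(F(M))$, $I(F(K))$ of \cite{NR}, and the specialized labels generate $I(M)$, $I(K)$.

\begin{definition}
A \emph{box} in a finite set $E'\subset\PP^d$ is a nonempty product $X_1\times\cdots\times X_d\subseteq E'$. It is realized as the product of the simplices on the vertex sets $X_j$. These polytopes form the \emph{complex of boxes} $\cC(E')$. Each box is labelled by the least common multiple of the labels of its vertices.
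\end{definition}

We use the standard criterion \cite[Proposition 4.5]{MS}. A labelled polyhedral complex supports a free resolution of the ideal generated by its vertex labels if, for every monomial $\alpha$, the faces whose labels divide $\alpha$ form an empty or acyclic subcomplex. The resolution is minimal if no face has the same label as a proper face of itself.

\subsection{One contraction for all five ideals}

The following is \cite[\S 3.3]{NR}, Theorem~3.13 in the journal version. The original proof removes one vertex at a time, and identifies the unique facet at that vertex separately for each of the five ideals. For squarefree ideals, Dochtermann and Engstr\"om \cite{DE2} gave a proof by folding one layer at a time, valid for all cointerval hypergraphs. The contraction below performs all of their folds in a given coordinate at once, and applies equally to non-squarefree labels.

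\begin{theorem}[Nagel--Reiner]\label{boxes}
\leavevmode
\begin{enumerate}
\item[(i)] In each of the five cases, $\cC(E)$ supports a minimal $d$-linear free resolution. The box $X_1\times\cdots\times X_d$ contributes one basis element, in homological degree $\sum_j|X_j|-d$. Its multidegree is $\prod_j\prod_{i\in X_j}x_i^{(j)}$ for the polarized labels and $\prod_j\prod_{i\in X_j}x_i$ for the specialized labels.
\item[(ii)] The substitution $x_i^{(j)}\mapsto x_i$ carries the resolutions of $I(F(M))$ and $I(F(K))$ to those of $I(M)$ and $I(K)$.
\item[(iii)] If $M$ is the image of $K$ under $v\mapsto(v_1,v_2-1,\ldots,v_d-d+1)$, then this map induces an isomorphism $\cC(K)\cong\cC(M)$ preserving the degrees of labels. The four ideals in {\rm(ii)} then have the same $\Z$-graded Betti numbers.
\end{enumerate}
\end{theorem}

\begin{proof}
The coordinates of a vertex of a box can be chosen independently, so the label of the box is the product displayed in (i). Its degree is $d$ more than the dimension of the box. Minimality, linearity and (ii) therefore follow once we have exactness. So does (iii), since a translation takes boxes to boxes with the same side sizes.

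Fix a monomial $\alpha$, and suppose that the set $E_0$ of tuples in $E$ whose labels divide $\alpha$ is nonempty. We must show that $\cC(E_0)$ is acyclic. Let $w$ be the lexicographically least element of $E_0$, and let $E_j$ consist of the $v\in E_0$ that agree with $w$ in the first $j$ coordinates. We claim that
\begin{equation}\label{move}
v\in E_{j-1}\quad\Longrightarrow\quad v':=(w_1,\ldots,w_j,v_{j+1},\ldots,v_d)\in E_j.
\end{equation}
If $v'\neq v$, then $w_j<v_j$ by the choice of $w$. So $v'$ is weakly or strictly increasing whenever $v$ and $w$ both are. Also $v'\le v$, and hence $v'\in E$. The first $j$ factors of the label of $v'$ form a divisor of the label of $w$, and the others form a divisor of the label of $v$. These two divisors of $\alpha$ are coprime. This is clear for polarized labels, and for specialized labels it holds because every index in the first is at most $w_j$ and every index in the second is at least $v_j$. Their product therefore divides $\alpha$, proving \eqref{move}.

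By \eqref{move}, a box in $E_{j-1}$ remains one when $w_j$ is added to its $j$th side. Sliding the $j$th coordinate in a straight line to the vertex $w_j$ thus deformation retracts $\cC(E_{j-1})$ onto $\cC(E_j)$. After $d$ such moves we reach the point $\cC(E_d)=\{w\}$.
\end{proof}

\section{EPILOGUE: Convexity in higher degree}

Part I used only the convexity of $D$. It is natural to try the same for a difference $K\setminus K'$ of squarefree strongly stable $d$-uniform hypergraphs, and \cite[\S 5]{NR} asks whether the Betti numbers of $I(K\setminus K')$ are independent of the field.

\begin{remark}
For $d=4$ they are not. Given a graph $G$ on $\{1,\ldots,n\}$, let $H$ consist of the tuples $(i,j,2n+1-j,2n+1-i)$, one for each edge with endpoints $i<j$. All have the same sum, so $H$ is an antichain. If $K$ is the order ideal that it generates among strictly increasing tuples, then $K'=K\setminus H$ is an order ideal too, and $H=K\setminus K'$. The ideal $I(H)$ arises from $I(G)$ by the flat substitution $x_i\mapsto x_ix_{2n+1-i}$, so the two have the same total Betti numbers. For suitable $G$ these depend on the characteristic \cite{Katzman}.
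\end{remark}

\begin{question}
What condition on $K\setminus K'$, beyond convexity, allows a recursion like the one in Theorem~\ref{main}?
\end{question}

\section{Appendix}

\subsection{A union of two contractible complexes}

The following fact is standard; see for example \cite[\S 3]{Barmak}.

\begin{lemma}\label{glue}
If a simplicial complex $\Delta$ is the union of contractible subcomplexes $\Delta_1$ and $\Delta_2$, then $\Delta\simeq\Sigma(\Delta_1\cap\Delta_2)$.
\end{lemma}

\begin{proof}
Put $L=\Delta_1\cap\Delta_2$. If $L$ has no vertices, then $\Delta\simeq\sphere^0$. Otherwise let $T$ be $\Delta_1$ with a cone $CL$ attached along $L$. Passing to the quotient by a contractible subcomplex preserves homotopy type \cite[Proposition 0.17]{Hatcher}, so
$$
\Delta\simeq\Delta/\Delta_2=\Delta_1/L=T/CL\simeq T\simeq T/\Delta_1=\Sigma L.\qedhere
$$
\end{proof}

\end{document}
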